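\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hb}{\widehat\beta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Robust regression with multiscale covariate filtering:\\ Sharp rates without tuning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

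\begin{abstract}
We consider linear regression in $p$ dimensions when the data are heavy-tailed and an adversary replaces an $\epsilon$-fraction of the $n$ observations. For isotropic covariates with bounded $k$th moments and independent noise, we give a polynomial-time estimator whose error is of order $\sqrt{(p+\log(1/\tau))/n}+\epsilon^{1-1/k}$ with probability $1-\tau$. Earlier results with this dependence on $\epsilon$ required $k\ge4$ and lost at least a factor $\sqrt{\log p}$. Our bound holds for every $k>2$ once $n\gtrsim p+\log(1/\tau)$, and the estimator is not given $\epsilon$, $\tau$, $k$, or the noise level. The method also covers covariate-dependent noise and ill-conditioned designs. We then examine in what sense the rate is optimal. The minimax contamination term in this model is $\epsilon$, not $\epsilon^{1-1/k}$. However, a statistical query algorithm that improves on $\epsilon^{1-1/k}$ needs exponentially many queries or the accuracy of $p^{\lfloor k/2\rfloor+1-o(1)}$ samples, and no polynomial-resource statistical query algorithm attains the minimax rate.
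\end{abstract}

\section{Introduction}

Convex regression losses such as the Huber loss tolerate gross errors in the responses, but one outlying covariate can ruin them. A classical remedy is to downweight points of high leverage~\cite{Mal75}. In high dimensions, harmful points need not look unusual individually, and the remedy acquired dimension-independent guarantees only after spectral methods were developed for robust mean estimation~\cite{DKKLMS16,LRV16}.

Pensia, Jog, and Loh~\cite{PJL} applied a spectral filter to the covariates and ran Huber regression on the surviving points. Suppose the covariates are isotropic with bounded $k$th moments, $k\ge4$, the noise is independent of them, and an $\epsilon$-fraction of the sample is corrupted. Their main theorem states that, with probability $1-\tau$,
\begin{equation}\label{EqPJL}
\|\hb-\beta^*\|_2\lesssim\gamma\left(\sqrt{\frac{p\log p}{n}}+\sqrt{\frac{\log(1/\tau)}{n}}+\epsilon^{1-1/k}\right)
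\quad\text{if } n\gtrsim p\log p+\log(1/\tau).
\end{equation}
Here $\gamma$ is a high quantile of the symmetrized noise, and the algorithm is tuned using $\gamma$, $\epsilon$, and $\tau$. To our knowledge, no polynomial-time estimator has improved on~\eqref{EqPJL} throughout this model. It is natural to ask whether the factor $\log p$, the fourth moment, and the tuning are necessary, and whether $\epsilon^{1-1/k}$ is the right dependence on $\epsilon$.

\subsection{Our contributions}

We show that the first three are unnecessary. Our estimator solves $O(\log p)$ semidefinite programs on the covariates, converts their solutions into weights, and minimizes a weighted least absolute deviation (LAD) loss. In the model above, for every $k>2$, it satisfies
\begin{equation}\label{EqNew}
\|\hb-\beta^*\|_2\lesssim\sigma\left(\sqrt{\frac{p+\log(1/\tau)}{n}}+\epsilon^{1-1/k}\right)
\quad\text{if } n\gtrsim p+\log(1/\tau)
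\end{equation}
and $\epsilon$ is below a constant (Corollary~\ref{CorMain}). Here $\sigma\le\gamma$ is the median of $|z_1-z_2|$ for two independent noise variables. The same estimator achieves~\eqref{EqNew} for all $\epsilon$, $\tau$, $k$, and noise distributions.

The underlying result, Theorem~\ref{ThmMain}, needs only second moments and a small-ball condition. It allows the noise to depend on the covariates, provided that its conditional median is zero and well separated. If the covariance $\Sigma$ is unknown with $\kappa^{-1}I\preceq\Sigma\preceq I$, the prediction error is of order $\sqrt{p/n}+\sqrt{\kappa(\epsilon+\log(2/\tau)/n)}$ (Theorem~\ref{ThmCov}). Dependent noise and ill-conditioned designs were both left open in~\cite{PJL}.

The question about $\epsilon$ has two answers. Without computational constraints, $\epsilon^{1-1/k}$ is \emph{not} optimal: a regression depth estimator replaces it by $\epsilon$ (Theorem~\ref{ThmDepth}). One would therefore like a polynomial-time estimator with this minimax rate, and we rule that out in the statistical query (SQ) model (Theorem~\ref{ThmSQ}). The same theorem shows that improving on $\epsilon^{1-1/k}$ takes the accuracy of $p^{\lfloor k/2\rfloor+1-o(1)}$ samples. Thus the first term of~\eqref{EqNew} is optimal for all estimators, and the second is optimal for efficient SQ algorithms from linear sample size up to that threshold.

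Two ideas drive the upper bound. First, we run the filter at every dyadic scale, so that some scale matches the unknown contamination level and tail behavior. Second, we combine the scales into a weight function that is an average of indicators of slabs. The adversary can influence the weights, but slabs have VC dimension $O(p)$, so this influence cannot align the weights with the noise.

\subsection{Related work}

The factor $\log p$ in~\eqref{EqPJL} comes from the stability theorem of Diakonikolas, Kane, and Pensia~\cite{DKP20}. Depersin~\cite{Dep20} obtained a sub-Gaussian rate under fourth moments, with contamination term $\sqrt\epsilon$ regardless of $k$. Bakshi and Prasad~\cite{BP21} obtained $\epsilon^{1-1/k}$ for unknown covariance, using certifiable moment bounds and $(p\log p)^{O(k)}$ samples. Weighted Huber estimators are analyzed in~\cite{SF21,LN24}. For Gaussian data under the weaker Huber contamination model, error $O(\epsilon)$ is efficiently attainable~\cite{DKPP23}. Moment adaptation for robust mean estimation is studied in~\cite{ORT26}.

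For condition number $\kappa$, the estimators of~\cite{CATJFB20,ORT22} require $\epsilon\kappa^2\lesssim1$; the second allows any noise uncorrelated with the covariates, a model not comparable with ours. Jambulapati et al.~\cite{JLST21} reached prediction error $\sqrt{\kappa\epsilon}$ for $\epsilon\kappa\lesssim1$ with $\widetilde O(p^2/\epsilon^3+p/\epsilon^4)$ samples. Adil et al.~\cite{ABCS26} reduced this to $\widetilde O(p/\epsilon^4)$ for Gaussian covariates and gave an SQ lower bound for that error. Theorem~\ref{ThmCov} needs $O(p/(\kappa\epsilon))$ samples and permits heavy tails, although their algorithms are faster than ours.

We borrow several tools. Semidefinite formulations of filtering and their analysis by truncation or randomized rounding appear in~\cite{CDG19,DL22,DKP20}. Gaussian averaging of a test function is familiar from PAC-Bayesian arguments~\cite{CG17}, and our curvature bound uses the small-ball method~\cite{KM15}. Symmetrization by pairwise differences is taken from~\cite{PJL}. Absolute loss on differences is the basis of rank regression~\cite{Jae72}, whose freedom from tuning is exploited in~\cite{WPBLW20}. Theorem~\ref{ThmDepth} is a routine adaptation of Gao's analysis~\cite{Gao20} of regression depth~\cite{RH99}. Our lower bound uses the hidden-direction method of~\cite{DKS17,DKS19} with a new moment-matching construction; barriers under a different model of response contamination appear in~\cite{DGKPX26}.

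\subsection{Organization}

Section~\ref{SecSetup} describes the model and the filter, and Section~\ref{SecLAD} analyzes the estimator. Sections~\ref{SecDepth} and~\ref{SecSQ} treat the statistical and computational limits. Section~\ref{SecDisc} lists what remains open. The appendices contain the cited inequalities and the remaining proofs.

\section{Background and problem setup}\label{SecSetup}

We write $\cS^{p-1}$ for the unit sphere, $\|v\|_W=(v^TWv)^{1/2}$, $t_+=\max\{t,0\}$, and $\cM=\{M\succeq0:\tr M=1\}$. The variable $G$ is standard normal with density $\varphi$. The symbols $\lesssim$ and $\lesssim_a$ hide absolute constants and constants depending only on $a$, respectively. For $\tau\in(0,1)$, set
\[
r:=\frac{p+\log(1/\tau)}{n}.
\]
Dividing $\tau$ by a constant changes $r$ by at most a constant factor, so it suffices to prove our bounds with failure probability $O(\tau)$.

\subsection{Linear model}

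The clean sample is $y_i=x_i^T\beta^*+z_i$, $i\in[n]$, where the $(x_i,z_i)$ are i.i.d.\ copies of $(x,z)\in\R^p\times\R$.

\begin{assumption}\label{AsCov}
The matrix $\Sigma=\E xx^T$ satisfies $\kappa^{-1}I\preceq\Sigma\preceq I$. For some $a\in(0,1]$ and all $v\in\R^p$, we have $\P(|v^Tx|\ge a\|v\|_\Sigma)\ge a$.
\end{assumption}

\begin{assumption}\label{AsNoise}
For some $\gamma>0$, almost surely and for all $u\in[0,1/2]$,
\[
\max\big\{\P(z>\gamma u\mid x),\ \P(z<-\gamma u\mid x)\big\}\le\frac{1-u}{2}.
\]
\end{assumption}

Assumption~\ref{AsNoise} holds if, given $x$, the noise has median zero and density at least $1/(2\gamma)$ on $[-\gamma/2,\gamma/2]$. Section~\ref{SecAsym} shows that \emph{every} independent noise distribution can be reduced to it.

\begin{definition}[Strong contamination]
A sample $(x_i',y_i')_{i\in[n]}$ is an \emph{$\epsilon$-corruption} of the clean sample if the two agree outside a set $B\subseteq[n]$ with $|B|\le\epsilon n$. The set $B$ and the new values may depend on the whole clean sample.
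\end{definition}

We measure the tails of the covariates through
\[
\Gamma(R):=1-\inf_{v\in\cS^{p-1}}\E\min\{(v^Tx)^2,R^2\},
\qquad
\omega(\epsilon):=\inf_{R\ge1}\left\{\epsilon R+\frac{\Gamma(R)}{R}\right\}.
\]
Since $0\le\Gamma\le1$, we have $\epsilon\le\omega(\epsilon)\le2\sqrt\epsilon$. If $\Sigma=I$ and $\E|v^Tx|^k\le L^k$ on $\cS^{p-1}$ for some $k\ge2$, then $\Gamma(R)\le L^kR^{2-k}$. Taking $R=L\epsilon^{-1/k}$ gives
\begin{equation}\label{EqOmega}
\omega(\epsilon)\le2L\epsilon^{1-1/k}.
\end{equation}

\subsection{Stability conditions}

Our stability condition involves only truncated one-dimensional projections.

\begin{definition}[Truncated stability]
For $\eta>0$ and $R\ge1$, the points $x_1,\dots,x_n$ are \emph{$(\eta,R)$-stable} if, for all $v\in\cS^{p-1}$,
\[
\frac1n\big|\{i:|v^Tx_i|>R\}\big|\le\eta
\qquad\text{and}\qquad
\left|\frac1n\sum_{i=1}^n\min\{(v^Tx_i)^2,R^2\}-1\right|\le\eta R^2.
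\]
\end{definition}

The property is preserved when $\eta$ increases. It also survives corruption: changing $\epsilon n$ points of an $(\eta,R)$-stable set leaves an $(\eta+\epsilon,R)$-stable set. The next three lemmas are proved in Appendix~\ref{AppStab}.

\begin{lemma}\label{LemStable}
Suppose $\E xx^T\preceq I$ and $1\le R\le r^{-1/2}$. With probability at least $1-\tau$, the clean covariates are $(\eta,2R)$-stable for $\eta=\Gamma(R)/R^2+C_0\sqrt r/R$, where $C_0\ge1$ is an absolute constant.
\end{lemma}

The following rounding lemma passes from vectors to matrices with no loss in the dimension. It matters that the first term in (ii) has coefficient one.

\begin{lemma}\label{LemRound}
For each $M\in\cM$ there is a random unit vector $g$ such that, for all $x\in\R^p$, $R>0$, and $\rho\ge2R$,
\begin{itemize}
\item[(i)] $\1\{x^TMx\ge2R^2\}\le12\,\P(|g^Tx|>R)$, and
\item[(ii)] $\min\{x^TMx,\rho^2\}\le\E\min\{(g^Tx)^2,R^2\}+12\rho^2\,\P(|g^Tx|>R)$.
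\end{itemize}
\end{lemma}

Given points $x_1,\dots,x_n$, let $\Lambda=\max\{1,\max_i\|x_i\|_2^2\}$ and define the concave function
\[
F_\rho(M):=\frac1n\sum_{i=1}^n\min\{x_i^TMx_i,\rho^2\},\qquad M\in\cM.
\]
Call $M$ a \emph{solution at scale $\rho$} if it maximizes $F_\rho$ over $\cM$ up to additive error $1/(n\Lambda)$.

\begin{lemma}\label{LemScale}
Let $x_1,\dots,x_n$ be $(\eta,R)$-stable with $\eta\ge1/n$. Let $M$ be a solution at scale $\rho\ge2R$, and let $K=\{i:x_i^TMx_i\le\rho^2/2\}$. Then
\begin{itemize}
\item[(i)] $|K^c|\le12\eta n$,
\item[(ii)] $\frac1n\sum_{i\in K}x_ix_i^T\preceq(1+13\eta\rho^2)I$, and
\item[(iii)] $\frac1n\sum_{i\in A}|v^Tx_i|\le5\rho\sqrt{\alpha\eta}$ for all $v\in\cS^{p-1}$ and all $A\subseteq K$ with $|A|\le\alpha n\le\eta n$.
\end{itemize}
\end{lemma}

\subsection{Multiscale filtering algorithm}

For $q\ge0$, define the weight function
\begin{equation}\label{EqChi}
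\chi(q):=2\,\P(\sqrt q\,|G|\le1)-\P(\sqrt q\,|G|\le2)=4\int_0^{q^{-1/2}}\big(\varphi(s)-\varphi(2s)\big)\,ds.
\end{equation}
It is positive and decreasing, with $\chi(0)=1$. Since $\varphi(s)-\varphi(2s)\le\frac32\varphi(0)s^2$, we have $\chi(q)\le\min\{1,q^{-3/2}\}$.

\begin{algorithm}[h]
\caption{LAD with multiscale filtering}\label{Alg}
\begin{algorithmic}[1]
\Function{Filtered\_LAD}{$(x_i',y_i')_{i\in[n]}$}
\State $J\gets\lceil\frac12\log_2p\rceil$
\For{$j\gets1$ to $J$}
\State $M_j\gets$ a solution at scale $2^j$ for $x_1',\dots,x_n'$
\EndFor
\State $M\gets I/p+\sum_{j=1}^J2^{-j}M_j$, and $w_i\gets\chi(x_i'^TMx_i')$ for $i\in[n]$
\State \Return any minimizer $\hb$ of $\cL(\beta):=\frac1n\sum_{i=1}^nw_i|y_i'-x_i'^T\beta|$
\EndFunction
\end{algorithmic}
\end{algorithm}

Note that $1\le\tr M\le2$. The weights limit the influence of every small set of points, for whichever stability parameters the input happens to satisfy.

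\begin{proposition}\label{PropFilter}
Suppose $x_1',\dots,x_n'$ are $(\eta,R)$-stable with $\eta\ge1/n$. For all $v\in\cS^{p-1}$ and all $A\subseteq[n]$ with $|A|\le\alpha n\le\eta n$,
\[
\frac1n\sum_{i\in A}w_i|v^Tx_i'|\le100R\sqrt{\alpha\eta}.
\]
\end{proposition}

\begin{proof}
Let $q_i=x_i'^TMx_i'$. Since $M\succeq I/p$, we have $\|x_i'\|_2\le\sqrt{pq_i}$, and hence
\begin{equation}\label{EqNorm}
w_i\|x_i'\|_2\le\sqrt p\,\min\{1,1/q_i\}.
\end{equation}
Let $j_0\ge1$ be the integer with $2R\le2^{j_0}<4R$. If $j_0>J$, then $\sqrt p\le2^J<2R$, and~\eqref{EqNorm} bounds the sum by $2R\alpha$.

Otherwise, let $K_j=\{i:x_i'^TM_jx_i'\le4^j/2\}$, and group the indices $i\in A$ by the least $j\in[j_0,J]$ with $i\in K_j$. By Lemma~\ref{LemScale}(iii), group $j_0$ contributes at most $20R\sqrt{\alpha\eta}$. An index in group $j>j_0$ lies outside $K_{j-1}$, so $q_i\ge2^{j-2}$ and $w_i\le8\cdot2^{-3j/2}$. By the same lemma, these groups contribute at most
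\[
\sum_{j\ge2}8\cdot2^{-3j/2}\cdot5\cdot2^j\sqrt{\alpha\eta}\le69\sqrt{\alpha\eta}.
\]
An index in no group has $q_i\ge2^{J-1}\ge\sqrt p/2$, so by~\eqref{EqNorm} such indices contribute at most $2\alpha$. Adding the three bounds proves the claim.
\end{proof}

\section{Least absolute deviation}\label{SecLAD}

We first analyze Algorithm~\ref{Alg} under Assumptions~\ref{AsCov} and~\ref{AsNoise}. We then treat arbitrary independent noise and sharpen the dependence on $\kappa$.

\subsection{Adversarial corruption and median-zero noise}

\begin{theorem}\label{ThmMain}
Suppose Assumptions~\ref{AsCov} and~\ref{AsNoise} hold, and that
\[
\delta:=\sqrt\kappa\left(\sqrt{\frac{p+\log(1/\tau)}{n}}+\omega(\epsilon)\right)
\]
is at most a small constant depending only on $a$. With probability at least $1-\tau$, for every $\epsilon$-corruption of the sample, the output of Algorithm~\ref{Alg} satisfies $\|\hb-\beta^*\|_\Sigma\lesssim_a\gamma\delta$.
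\end{theorem}

We use the following representation of the noise. We may assume that $z_i$ is the conditional $U_i$-quantile of $z$ given $x=x_i$, where $U_i$ is uniform on $(0,1)$ and independent of $x_i$. Set $\xi_i=\operatorname{sgn}(2U_i-1)$ and $V_i=|2U_i-1|$. Then $x_i$, $\xi_i$, and $V_i$ are independent, $\xi_i$ is a uniform sign, and $V_i$ is uniform on $(0,1)$. By Assumption~\ref{AsNoise}, almost surely,
\begin{equation}\label{EqRep}
z_i=\xi_i|z_i|,\qquad\text{and}\qquad|z_i|\le\gamma V_i\ \text{ whenever }V_i<1/2.
\end{equation}

The proof rests on two lemmas. The first controls the score uniformly over all weights that the adversary could induce.

\begin{lemma}\label{LemScore}
Fix $K\subseteq[n]$, a matrix $W\succ0$, and points with $\frac1n\sum_{i\in K}x_ix_i^T\preceq W$. With probability at least $1-\tau$ over the signs, for all $M\succeq0$ and $\Delta\in\R^p$,
\[
\left|\frac1n\sum_{i\in K}\chi(x_i^TMx_i)\,\xi_i\,x_i^T\Delta\right|\lesssim\sqrt r\,\|\Delta\|_W.
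\]
\end{lemma}

\begin{proof}
After a linear change of variables, we may take $W=I$. For $g\sim N(0,M)$, equation~\eqref{EqChi} reads
\[
\chi(x^TMx)=\E_g\big[2\cdot\1\{|g^Tx|\le1\}-\1\{|g^Tx|\le2\}\big].
\]
It therefore suffices to bound $\|\frac1n\sum_{i\in K}\1_H(x_i)\xi_ix_i\|_2$ uniformly over slabs $H=\{x:|g^Tx|\le1\}$, $g\in\R^p$. Slabs form a class of VC dimension $O(p)$.

Fix a unit vector $v$, and let $b=(v^Tx_i)_{i\in K}$, so that $\|b\|_2^2\le n$. Set $Y_v=\sup_H\sum_{i\in K}\xi_ib_i\1_H(x_i)$. If $b\ne0$, this process has sub-Gaussian increments in the metric $\|b\|_2\|\1_H-\1_{H'}\|_{L^2(\mu)}$, where $\mu$ puts mass $b_i^2/\|b\|_2^2$ on $x_i$. Dudley's inequality and Lemma~\ref{LemVC}(i) give $\E Y_v\lesssim\sqrt{np}$. By the bounded differences inequality, $Y_v\le\E Y_v+\sqrt{2ns}$ with probability at least $1-e^{-s}$. Take $s=p\log5+\log(1/\tau)$ and a union bound over a $\frac12$-net of $\cS^{p-1}$ with at most $5^p$ points.
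\end{proof}

The second lemma converts a bound on the first-order terms into a bound on the error. Define
\[
Z(\Delta):=\frac1n\sum_{i\in B}w_i|x_i'^T\Delta|+\left|\frac1n\sum_{i\notin B}w_i\xi_ix_i^T\Delta\right|.
\]

\begin{lemma}\label{LemCurv}
Let $\theta\ge\sqrt r+\epsilon$ be at most a small constant depending only on $a$. With probability at least $1-2\tau$, every $\epsilon$-corruption for which $Z(\Delta)\le\theta\|\Delta\|_\Sigma$ for all $\Delta$ satisfies $\|\hb-\beta^*\|_\Sigma\lesssim_a\gamma\theta$.
\end{lemma}

\begin{proof}
By~\eqref{EqRep}, $|z_i-s|-|z_i|=-\xi_is+2(\xi_is-|z_i|)_+$ for all $s\in\R$. Using this identity off $B$ and the triangle inequality on $B$, we get
\begin{equation}\label{EqLoss}
\cL(\beta^*+\Delta)-\cL(\beta^*)\ge\frac2n\sum_{i\notin B}w_i\big(\xi_ix_i^T\Delta-|z_i|\big)_+-Z(\Delta).
\end{equation}
Let $u=C_1\theta$, where $C_1=C_1(a)$ is large, and take $\theta$ small enough that $u<1/2$. Let $I_u=\{i:V_i\le u\}$. A Chernoff bound gives $|I_u|\ge un/2$ with probability at least $1-e^{-un/8}\ge1-\tau$. Conditionally on $I_u$, the vectors $(\xi_ix_i)_{i\in I_u}$ are i.i.d. By Lemma~\ref{LemVC}(ii), with probability at least $1-\tau$, their empirical measure is within $O(\sqrt{r/u})\le a/200$ of their law on every halfspace. We work on these two events.

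For any $\Delta\ne0$, a fraction at least $a/2-a/200$ of the indices in $I_u$ satisfy $\xi_ix_i^T\Delta\ge a\|\Delta\|_\Sigma$. For any unit vector $v$, Markov's inequality shows that a fraction at most $3a/200$ satisfy $(v^Tx_i)^2>200/a$. Lemma~\ref{LemRound}(i), applied to $M/\tr M$, then shows that a fraction at most $36a/200$ satisfy $x_i^TMx_i\ge800/a$. This holds for every $M\succeq0$ with $1\le\tr M\le2$. Hence at least $a|I_u|/4-|B|\ge aun/16$ indices outside $B$ satisfy
\[
|z_i|\le\gamma u,\qquad\xi_ix_i^T\Delta\ge a\|\Delta\|_\Sigma,\qquad w_i\ge\chi(800/a).
\]
On the ellipsoid $\|\Delta\|_\Sigma=t:=2\gamma u/a$, inequality~\eqref{EqLoss} now yields
\[
\cL(\beta^*+\Delta)-\cL(\beta^*)\ge t\left(\frac{a^2\chi(800/a)}{16}\,u-\theta\right),
\]
which is positive for large $C_1$. Since $\cL$ is convex, all its minimizers lie inside the ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
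Write $\delta_0=\sqrt r+\omega(\epsilon)$; we may assume $\epsilon+r\le1$. Choose $R_0\ge1$ with $\epsilon R_0+\Gamma(R_0)/R_0\le\delta_0$, and let $R_1=\min\{R_0,(\epsilon+r)^{-1/2}\}$. If $R_1<R_0$, then $\Gamma(R_1)/R_1\le1/R_1=(\epsilon+r)R_1\le\epsilon R_0+\sqrt r$. In either case, $\epsilon R_1+\Gamma(R_1)/R_1\le3\delta_0$. Set
\[
R=2R_1,\qquad\eta=\epsilon+\frac{\Gamma(R_1)}{R_1^2}+\frac{C_0\sqrt r}{R_1}.
\]
Then $\eta\ge\max\{\epsilon,1/n\}$, $\eta R\lesssim\delta_0$, and $\eta R^2\lesssim1$.

By Lemma~\ref{LemStable}, the clean covariates are $(\eta,R)$-stable with probability at least $1-\tau$. On this event, apply Lemma~\ref{LemScale} to the \emph{clean} covariates with $\rho=2R$. The resulting set $K$ does not depend on the signs, and $\frac1n\sum_{i\in K}x_ix_i^T\preceq O(1)\cdot I$. Thus Lemma~\ref{LemScore} applies conditionally on the clean covariates.

Consider any $\epsilon$-corruption, and let $M$ be the matrix that Algorithm~\ref{Alg} computes from it. Since $w_i=\chi(x_i^TMx_i)$ for $i\notin B$,
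\[
Z(\Delta)\le\frac1n\sum_{i\in B\cup K^c}w_i|x_i'^T\Delta|
+\left|\frac1n\sum_{i\in K}\chi(x_i^TMx_i)\xi_ix_i^T\Delta\right|
+\frac1n\sum_{i\in K\cap B}|x_i^T\Delta|.
\]
The corrupted covariates are $(13\eta,R)$-stable and $|B\cup K^c|\le13\eta n$, so Proposition~\ref{PropFilter} bounds the first term by $1300\eta R\|\Delta\|_2$. The second is $O(\sqrt r)\|\Delta\|_2$ by Lemma~\ref{LemScore}. The third is at most $10\eta R\|\Delta\|_2$ by Lemma~\ref{LemScale}(iii). Therefore $Z(\Delta)\lesssim\delta_0\|\Delta\|_2\le\delta\|\Delta\|_\Sigma$, and Lemma~\ref{LemCurv} finishes the proof.
\end{proof}

\subsection{Generalization to arbitrary independent noise}\label{SecAsym}

We now return to the setting of~\eqref{EqPJL}. Given $2n$ observations, pair the $i$th with the $(n+i)$th and divide their difference by $\sqrt2$. (If the adversary may reorder the sample, first permute it at random.)

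\begin{corollary}\label{CorMain}
Suppose $x$ has covariance $I$, and let $\sigma_j=\sup_{v\in\cS^{p-1}}(\E|v^T(x-\E x)|^j)^{1/j}$. Suppose $\sigma_k<\infty$ for some $k>2$. Let $z$ be independent of $x$, and let $\sigma>0$ satisfy $\P(|z_1-z_2|\le\sigma)\ge1/2$. Run Algorithm~\ref{Alg} on the paired differences of an $\epsilon$-corruption of $2n$ observations. With probability at least $1-\tau$,
\[
\|\hb-\beta^*\|_2\le C\sigma\left(\sqrt{\frac{p+\log(1/\tau)}{n}}+\sigma_k\epsilon^{1-1/k}\right),
\]
provided the expression in parentheses is at most $c$. The constants $c,C>0$ depend only on $k_0=\min\{k,4\}$ and $\sigma_{k_0}$.
\end{corollary}

\begin{proof}
The differences form a $2\epsilon$-corruption of $n$ i.i.d.\ samples from a linear model with the same $\beta^*$. Its covariate $\tilde x$ has $\Sigma=I$ and satisfies~\eqref{EqOmega} with $L=\sqrt2\sigma_k$. For a unit vector $v$, H\"older's inequality gives
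\[
1\le\tfrac14+2\sigma_{k_0}^2\,\P\big(|v^T\tilde x|\ge\tfrac12\big)^{1-2/k_0}.
\]
So Assumption~\ref{AsCov} holds with $\kappa=1$ and with $a$ depending only on $k_0$ and $\sigma_{k_0}$.

For the noise we use a standard comparison (cf.~\cite{AY95}). Let $0<t\le\sigma$, partition $\R$ into consecutive intervals of length $t$, and let $\pi_j$ be their probabilities under $z$. Then
\[
\frac12\le\sum_{|j-j'|\le\lceil\sigma/t\rceil}\pi_j\pi_{j'}\le\frac{5\sigma}{t}\sum_j\pi_j^2\le\frac{5\sigma}{t}\,\P(|z_1-z_2|\le t).
\]
It follows that $\P(|z_1-z_2|\le10\sigma u)\ge u$ for all $u\in[0,1/2]$. The new noise $(z_1-z_2)/\sqrt2$ is symmetric and independent of $\tilde x$, so Assumption~\ref{AsNoise} holds with $\gamma=10\sigma$. Apply Theorem~\ref{ThmMain}.
\end{proof}

\begin{remark}
The noise need not have any moments or a density. For sub-Gaussian covariates, taking $k=\max\{4,\log(1/\epsilon)\}$ gives the contamination term $\epsilon\sqrt{\log(1/\epsilon)}$. This is the rate of~\cite{PJL} for that case, now attained without knowledge of $\epsilon$.
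\end{remark}

\subsection{Generalization to unknown covariance}

Theorem~\ref{ThmMain} allows unknown $\Sigma$, but multiplies the whole bound by $\sqrt\kappa$. In fact, the dimension term is free of $\kappa$.

\begin{theorem}\label{ThmCov}
Suppose Assumptions~\ref{AsCov} and~\ref{AsNoise} hold, and that
\[
\delta:=\sqrt{\frac pn}+\sqrt{\kappa\left(\epsilon+\frac{\log(2/\tau)}{n}\right)}
\]
is at most a small constant depending only on $a$. With probability at least $1-\tau$, for every $\epsilon$-corruption of the sample, the output of Algorithm~\ref{Alg} satisfies $\|\hb-\beta^*\|_\Sigma\lesssim_a\gamma\delta$.
\end{theorem}

The proof, given in Appendix~\ref{AppCov}, shows that only $O(\log(2/\tau))$ clean points have to be treated as outliers. The algorithm uses the normalization $\Sigma\preceq I$ but not the value of $\kappa$.

\subsection{Optimization}

Maximizing $F_\rho$ is a semidefinite program over a bounded set. The ellipsoid method reaches accuracy $1/(n\Lambda)$ in time polynomial in the input length, and the last step of Algorithm~\ref{Alg} is a linear program. The weights may be rounded to nonnegative rationals within $1/(n\Lambda)$. This changes the left side of~\eqref{EqLoss} by at most $\|\Delta\|_2/n$, which both theorems absorb.

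\section{Regression depth}\label{SecDepth}

We next show that an inefficient estimator can do better than $\omega(\epsilon)$. Define
\[
h_{\beta,v}(x,y):=\1\{(y-x^T\beta)\,x^Tv>0\}-\tfrac12\1\{x^Tv\ne0\},
\]
and let $\hb_D$ minimize $\sup_v\frac1n\sum_ih_{\beta,v}(x_i',y_i')$ over $\beta$. The objective takes finitely many values, so a minimizer exists.

\begin{theorem}\label{ThmDepth}
Suppose Assumptions~\ref{AsCov} and~\ref{AsNoise} hold, with any $\kappa$, and that $\sqrt r+\epsilon$ is at most a small constant depending only on $a$. With probability at least $1-\tau$, for every $\epsilon$-corruption,
\[
\|\hb_D-\beta^*\|_\Sigma\lesssim_a\gamma\left(\sqrt{\frac{p+\log(1/\tau)}{n}}+\epsilon\right).
\]
\end{theorem}

\begin{proof}
Both sets in the definition of $h_{\beta,v}$ are Boolean combinations of at most four halfspaces in $\R^{p+1}$. By Lemma~\ref{LemVC}(ii), with probability at least $1-\tau$, all corrupted averages of $h_{\beta,v}$ are within $\theta=O(\sqrt r)+\epsilon$ of $\E h_{\beta,v}$. Assumption~\ref{AsNoise} gives $\E h_{\beta^*,v}\le0$ for all $v$. Hence $\sup_v\E h_{\hb_D,v}\le2\theta$.

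Let $u=5\theta/a\le1/2$. Suppose $v=\beta^*-\beta$ satisfies $\|v\|_\Sigma>\gamma u/a$, and note that $y-x^T\beta=z+x^Tv$. By Assumption~\ref{AsNoise}, $\E[h_{\beta,v}\mid x]$ is nonnegative, and it is at least $u/2$ when $|x^Tv|>\gamma u$. The latter event has probability at least $a$, so $\E h_{\beta,v}\ge au/2>2\theta$. Therefore $\|\hb_D-\beta^*\|_\Sigma\le\gamma u/a$.
\end{proof}

\begin{remark}
The order $\sqrt{p/n}+\epsilon$ is unimprovable even for Gaussian data~\cite{Gao20}, and a two-point comparison shows that the confidence term is needed as well. After taking differences, Theorem~\ref{ThmDepth} applies to the model of Corollary~\ref{CorMain}. Consequently, an information-theoretic lower bound of order $\sigma\epsilon^{1-1/k}$, as stated in~\cite{BP21} and invoked in~\cite{PJL}, cannot hold for independent noise when $k$ and $\sigma_k$ remain fixed as $\epsilon\to0$.
\end{remark}

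\section{Statistical query lower bound}\label{SecSQ}

An SQ algorithm accesses a distribution $Q$ on $\R^{p+1}$ by adaptively submitting functions $h:\R^{p+1}\to[-1,1]$. Each answer is an arbitrary number within the \emph{tolerance} $\theta$ of $\E_Qh$. Since $n$ samples give accuracy about $n^{-1/2}$, the quantity $\theta^{-2}$ plays the role of the sample size.

Let $\mathcal P_k$ be the class of linear models whose covariates are centered and isotropic with $\sigma_j\le2\sqrt j$ for $2\le j\le k$, and whose noise is independent with density $f(z)=1/(\pi\cosh z)$. Corollary~\ref{CorMain} applies to this class with $\sigma=O(1)$.

\begin{theorem}\label{ThmSQ}
Let $k>2$, let $m\ge2$ be an even integer, and set $\ell=\max\{k,m\}$. There is a constant $c=c(m)>0$ with the following property. For every $\epsilon\in(0,c]$ there is $\Xi<\infty$ such that, for every $\zeta\in(0,1/2)$ and all large $p$, the statement below holds.

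Suppose an SQ algorithm, given any distribution within total variation distance $\epsilon$ of a model in $\mathcal P_k$, achieves $\|\hb-\beta^*\|_2\le c\,\epsilon^{1-1/\ell}$ with probability at least $2/3$. Then it makes at least $\exp(p^{2\zeta}/5)$ queries, or its tolerance satisfies
\[
\theta^{-2}\ge\frac{p^{(1-2\zeta)(m/2+1)}}{2\Xi}.
\]
This remains true if only the responses are corrupted.
\end{theorem}

\begin{remark}
For $m=2\lfloor k/2\rfloor$ we have $\ell=k$, so improving on $\epsilon^{1-1/k}$ requires the accuracy of $p^{\lfloor k/2\rfloor+1-o(1)}$ samples. For $k=4$, this is $p^{3-o(1)}$. If the number of queries and $\theta^{-2}$ are bounded by a fixed power of $p$, then a large fixed $m$ forces error $\Omega(\epsilon^{1-1/\ell})$, which excludes the minimax rate. The strong adversary with budget $2\epsilon$ can simulate the corruption in the theorem, except with probability $e^{-\epsilon n/3}$.
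\end{remark}

The hard instance has a small amount of covariate mass spread far along a hidden direction. The adversary changes the responses there so as to cancel all low-degree correlations. The next lemma, proved in Appendix~\ref{AppSQ}, gives the construction along that direction.

\begin{lemma}\label{LemHard}
There are $c_0,c_1\in(0,1]$, depending only on $m$, such that the following holds for $\epsilon\le c_0$, $R=(c_0/\epsilon)^{1/\ell}$, and $b=c_1\epsilon R$. There are probability densities $A$ on $\R$ and $Q$ on $\R^2$ such that
\begin{itemize}
\item[(i)] $A$ has mean $0$ and variance $1$, and $\int|t|^jA(t)\,dt\le3\E|G|^j$ for $2\le j\le\ell$;
\item[(ii)] $Q$ has first marginal $A$ and is within total variation distance $\epsilon$ of $A(t)f(y-bt)$;
\item[(iii)] $\int t^jQ(t,y)\,dt=f(y)\,\E G^j$ for all $y$ and $j=0,\dots,m+1$;
\item[(iv)] $D(t,y):=Q(t,y)/(\varphi(t)f(y))-1$ has finite second moment $\Xi$ under $\varphi(t)f(y)$.
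\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{ThmSQ}]
Take $c=c_0c_1/2$, so that $c\,\epsilon^{1-1/\ell}\le b/2$. For a unit vector $v$, let $Q_v$ be the law under which $(v^Tx,y)\sim Q$ and the component of $x$ orthogonal to $v$ is an independent standard Gaussian. By (ii), $Q_v$ is within distance $\epsilon$ of the linear model with the same covariates and $\beta^*=bv$. Every unit projection of $x$ has the law of $\alpha_1t+\alpha_2G$, where $t\sim A$ and $\alpha_1^2+\alpha_2^2=1$. By (i), its $L^j$ norm is at most $(\sqrt3|\alpha_1|+|\alpha_2|)\|G\|_{L^j}\le2\sqrt j$. So this model lies in $\mathcal P_k$.

Let $Q_0=N(0,I)\otimes f$ and $D_v(x,y)=D(v^Tx,y)=dQ_v/dQ_0-1$. By (iii), the Hermite expansion of $D(\cdot,y)$ has no terms of degree below $m+2$. Hence
\[
|\E_{Q_0}D_vD_{v'}|\le|v^Tv'|^{m+2}\,\Xi.
\]
Let $\nu=p^{\zeta-1/2}$. Hoeffding's inequality for random sign vectors gives a set $\mathcal V$ of $N=\lfloor\exp(p^{2\zeta}/4)\rfloor$ unit vectors with $|v^Tv'|\le\nu$ for all distinct pairs.

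Suppose $\theta^2\ge2\Xi\nu^{m+2}$. We use the counting argument of~\cite{FGRVX17}. For a query $h$, let $\mathcal W$ be the set of $v\in\mathcal V$ with $|\E_{Q_0}hD_v|>\theta$. With suitable signs $s_v$, Cauchy--Schwarz gives
\[
|\mathcal W|^2\theta^2\le\E_{Q_0}\Big(\sum_{v\in\mathcal W}s_vD_v\Big)^2\le|\mathcal W|\,\Xi+|\mathcal W|^2\nu^{m+2}\Xi.
\]
Thus $|\mathcal W|\le2\Xi/\theta^2\le p^{m/2+1}$.

Let the oracle answer $\E_{Q_0}h$ whenever this is valid, and fix the algorithm's randomness. If the algorithm makes at most $q$ queries, then its output is the same for all but $qp^{m/2+1}$ vectors $v\in\mathcal V$. For $\nu<1/2$, that output is within $b/2$ of $bv$ for at most one $v$. The success probability for a uniformly random $v\in\mathcal V$ is therefore at most $(qp^{m/2+1}+1)/N$. This is below $2/3$ if $q<\exp(p^{2\zeta}/5)$ and $p$ is large.
\end{proof}

\section{Discussion}\label{SecDisc}

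For isotropic covariates with $k>2$ moments and independent noise, the minimax rate is $\sqrt r+\epsilon$. A polynomial-time estimator without tuning attains $\sqrt r+\epsilon^{1-1/k}$, and the SQ bound indicates that no efficient guarantee of this additive form has a better second term.

Several questions remain. Our hardness result concerns SQ algorithms only. Even in that model, we have not determined the best efficient rate once $n$ exceeds $p^{\lfloor k/2\rfloor+1}$: Theorem~\ref{ThmSQ} excludes $O(\epsilon)$, but leaves room for exponents between $1-1/k$ and $1$. We also do not know whether the factor $\kappa$ multiplying $\log(2/\tau)$ in Theorem~\ref{ThmCov} can be removed efficiently. Finally, it would be useful to have a nearly linear-time implementation and an extension to sparse $\beta^*$.

\appendix

\section{Auxiliary results}

\begin{lemma}[{\cite[Section 8.3]{Ver18}}]\label{LemVC}
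Let $\mathcal H$ be a class of sets with VC dimension at most $d$, where $d\ge1$.
\begin{itemize}
\item[(i)] For every probability measure $\mu$ and $s\in(0,1)$, the indicators of $\mathcal H$ have an $s$-cover in $L^2(\mu)$ of size $(2/s)^{O(d)}$.
\item[(ii)] With probability at least $1-\tau$, the empirical measure of $N$ i.i.d.\ points is within $O\big(\sqrt{(d+\log(1/\tau))/N}\big)$ of their law, uniformly over $\mathcal H$.
\end{itemize}
\end{lemma}

Part (ii) combines the cited bound in expectation with the bounded differences inequality. Boolean combinations of a bounded number of halfspaces in $\R^{p+1}$ have VC dimension $O(p)$.

\begin{lemma}[{\cite[Chapters 11 and 12]{BLM13}}]\label{LemLip}
Let $x_1,\dots,x_n$ be i.i.d.\ with $\E xx^T\preceq I$, and let $h$ be $L$-Lipschitz with $h(0)=0$. Set
\[
Y=\sup_{v\in\cS^{p-1}}\left|\frac1n\sum_{i=1}^nh(v^Tx_i)-\E h(v^Tx)\right|.
\]
Then $\E Y\le4L\sqrt{p/n}$. If also $|h|\le b$, then $Y\lesssim L\sqrt r+br$ with probability at least $1-\tau$.
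\end{lemma}

The first claim follows from symmetrization and contraction. The second is Talagrand's inequality with variance bound $L^2$.

\begin{lemma}[{\cite[Theorem 3.1.1]{Tal95}}]\label{LemTal}
Let $X=(X_1,\dots,X_n)$ have i.i.d.\ coordinates, and let $\P(X\in\mathcal E)\ge1/2$. With probability at least $1-\tau$, there are $X',X''\in\mathcal E$ such that $X_i\in\{X_i',X_i''\}$ for all but at most $\log_2(4/\tau)$ indices $i$.
\end{lemma}

\section{Results regarding stability}\label{AppStab}

\begin{proof}[Proof of Lemma~\ref{LemStable}]
Let $m_\rho(v)=\frac1n\sum_i\min\{(v^Tx_i)^2,\rho^2\}$. For $\rho\in\{R,2R\}$, its mean lies in $[1-\Gamma(R),1]$. The function $\min\{s^2,\rho^2\}$ is $2\rho$-Lipschitz and bounded by $\rho^2$, and $R^2r\le R\sqrt r$. So by Lemma~\ref{LemLip}, with probability at least $1-\tau$,
\[
|m_\rho(v)-1|\le\Gamma(R)+C_0R\sqrt r=\eta R^2
\]
for both values of $\rho$ and all unit vectors $v$. This gives the second stability condition. The first follows from
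\[
\frac{3R^2}{n}\big|\{i:|v^Tx_i|>2R\}\big|\le m_{2R}(v)-m_R(v)\le2\eta R^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemRound}]
Diagonalize $M=\sum_l\mu_le_le_l^T$, and let $g=\sum_ls_l\sqrt{\mu_l}\,e_l$ with independent uniform signs $s_l$. Then $\|g\|_2=1$, and $S=g^Tx$ is a Rademacher sum with $\E S^2=q:=x^TMx$ and $\E S^4\le3q^2$. If $q\ge2R^2$, the Paley--Zygmund inequality gives $\P(|S|>R)\ge\P(S^2>q/2)\ge1/12$. This proves (i), and also (ii) in this case.

Suppose $q<2R^2$, and let $T$ be the first time that a partial sum $S_l$ exceeds $R$ in absolute value. L\'evy's inequality gives $\P(T<\infty)\le2\P(|S|>R)$. Each increment has size at most $\sqrt q$. On $\{T=l\}$, therefore,
\[
\E[S^2\mid s_1,\dots,s_l]\le S_l^2+q\le(R+\sqrt q)^2+q\le8R^2.
\]
Consequently, $q-\E\min\{S^2,R^2\}\le\E S^2\1\{T<\infty\}\le16R^2\,\P(|S|>R)$. Since $\rho\ge2R$, this implies (ii).
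\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemScale}]
Average Lemma~\ref{LemRound} over the points and apply stability to each realization of $g$. Since $\rho^2/2\ge2R^2$, we obtain (i), together with
\[
F_\rho(M)\le1+\eta R^2+12\eta\rho^2.
\]
Fix a unit vector $v$, and let $M'=(1-s)M+svv^T\in\cM$ with $s=1/\Lambda$. For $i\in K$, we have $x_i^TM'x_i\le\rho^2/2+1\le\rho^2$, so no truncation occurs. For every $i$, we have $\min\{x_i^TM'x_i,\rho^2\}\ge(1-s)\min\{x_i^TMx_i,\rho^2\}$. Therefore
\[
F_\rho(M)+\frac sn\ge F_\rho(M')\ge(1-s)F_\rho(M)+\frac sn\sum_{i\in K}(v^Tx_i)^2.
\]
It follows that $\frac1n\sum_{i\in K}(v^Tx_i)^2\le F_\rho(M)+1/n\le1+13\eta\rho^2$, where we used $1/n\le\eta$ and $R^2+1\le\rho^2$. This is (ii).

For (iii), the set $K\setminus A$ omits at most $13\eta n$ indices, so stability gives
\[
\frac1n\sum_{i\in K\setminus A}(v^Tx_i)^2\ge\frac1n\sum_{i=1}^n\min\{(v^Tx_i)^2,R^2\}-13\eta R^2\ge1-14\eta R^2.
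\]
Subtracting this from (ii) yields $\frac1n\sum_{i\in A}(v^Tx_i)^2\le17\eta\rho^2$. Now apply Cauchy--Schwarz.
\end{proof}

\section{Proof of Theorem~\ref{ThmCov}}\label{AppCov}

Let $\bar x_i=\Sigma^{-1/2}x_i$, $R=2(\epsilon+r)^{-1/2}$, and $\eta=(C_0+2)(\epsilon+r)$. By Lemma~\ref{LemStable} and $\Gamma\le1$, with probability at least $1-2\tau$, the points $(\bar x_i)$ and every $\epsilon$-corruption $(x_i')$ of $(x_i)$ are $(\eta,R)$-stable. Let $K$ be given by Lemma~\ref{LemScale} for $(\bar x_i)$ with $\rho=2R$. It depends only on the clean covariates, and Lemma~\ref{LemScore} applies with $W=O(1)\cdot\Sigma$.

For $A\subseteq[n]$, define
\[
\Phi(A)=\sup_{v\in\cS^{p-1}}\frac1n\sum_{i\in A}\big(|v^T\bar x_i|-R\big)_+.
\]
Since $(|s|-R)_+\le s^2/R$, Lemma~\ref{LemLip} gives $\E\Phi([n])\le1/R+4\sqrt{p/n}\lesssim\sqrt{\epsilon+r}$. Apply Lemma~\ref{LemTal} to the event $\{\Phi([n])\le2\E\Phi([n])\}$. The summands of $\Phi$ are nonnegative, so with probability at least $1-\tau$ there is a set $E$ with
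\[
|E|\le\log_2(4/\tau),\qquad\Phi(E^c)\le4\E\Phi([n])\lesssim\sqrt{\epsilon+r}.
\]
Let $\alpha=\epsilon+\log_2(4/\tau)/n$, and note that $\alpha\le\eta$. For any $\epsilon$-corruption,
\begin{align*}
Z(\Delta)\le{}&\frac1n\sum_{i\in B\cup E}w_i|x_i'^T\Delta|
+\left|\frac1n\sum_{i\in K}\chi(x_i^TMx_i)\xi_ix_i^T\Delta\right|\\
&+\frac1n\sum_{i\in K\cap(B\cup E)}|x_i^T\Delta|
+\frac1n\sum_{i\in K^c\setminus E}|x_i^T\Delta|.
\end{align*}
By Proposition~\ref{PropFilter}, the first term is at most $100R\sqrt{\alpha\eta}\,\|\Delta\|_2\lesssim\sqrt{\kappa\alpha}\,\|\Delta\|_\Sigma$. By Lemmas~\ref{LemScore} and~\ref{LemScale}(iii), the second and third are $O(\sqrt r+\eta R)\|\Delta\|_\Sigma$. Since $|K^c|\le12\eta n$, the fourth is at most $(12\eta R+\Phi(E^c))\|\Delta\|_\Sigma$. Thus
\[
Z(\Delta)\lesssim\big(\sqrt{\kappa\alpha}+\sqrt{\epsilon+r}\big)\|\Delta\|_\Sigma\lesssim\delta\|\Delta\|_\Sigma,
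\]
and Lemma~\ref{LemCurv} completes the proof.\qed

\section{Proof of Lemma~\ref{LemHard}}\label{AppSQ}

Let $\upsilon_s$ be the uniform density on $[-s,s]$. Let $P_0,\dots,P_{m+1}$ be the polynomials of degree at most $m+1$ with $\int t^iP_j(t)\upsilon_1(t)\,dt=\1\{i=j\}$ for $0\le i,j\le m+1$. All sums below run over $j=0,\dots,m+1$, and $C_m$ denotes constants depending only on $m$.

\paragraph{The covariate density.}
Let $\mu_j=\int t^j\upsilon_R(t)\,dt$, and define
\[
A_0=\varphi-\epsilon\,\upsilon_1\sum_j\mu_jP_j,\qquad A=A_0+\epsilon\,\upsilon_R.
\]
The odd $\mu_j$ vanish and $m$ is even, so $|\epsilon\mu_j|\le\epsilon R^m\le c_0$ for all $j\le m+1$. For small $c_0$, it follows that $0\le A_0\le2\varphi$. By construction, $\int t^jA_0=\E G^j-\epsilon\mu_j$ for $j\le m+1$. In particular, $A_0$ has mass $1-\epsilon$, we have $\int tA_0=0$, and $A$ matches the first $m+1$ Gaussian moments. For $2\le j\le\ell$, we have $\int|t|^jA\le2\E|G|^j+\epsilon R^\ell\le3\E|G|^j$. This proves (i).

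\paragraph{The corrupted responses.}
The noise density satisfies $|f'|\le f$ and $|f''|\le f$. Hence $f(y-s)\le e^{|s|}f(y)$, and
\[
|f(y-s)-f(y)|\le|s|e^{|s|}f(y),\qquad|f(y-s)-f(y)+sf'(y)|\le s^2e^{|s|}f(y).
\]
Set $e_j(y)=\int t^jA_0(t)\big(f(y-bt)-f(y)\big)\,dt$. Since $b\le1$ and $A_0\le2\varphi$, we have $|e_j|\le C_mbf$. Since $\int tA_0=0$, we also have $|e_0|\le C_mb^2f$. Define
\[
Q(t,y)=A_0(t)f(y-bt)+\upsilon_R(t)\Big(\epsilon f(y)-\sum_je_j(y)R^{-j}P_j(t/R)\Big).
\]
We have $b/R=c_1\epsilon$ and $b^2=c_1^2\epsilon\cdot\epsilon R^2\le c_1\epsilon$. For $|t|\le R$, the sum is therefore at most $C_mc_1\epsilon f(y)$ in absolute value. For small $c_1$, the expression in parentheses lies in $[0,2\epsilon f(y)]$, so $Q\ge0$.

Each $e_j$ integrates to zero, so $Q$ is a probability density with first marginal $A$. Both $Q(t,y)$ and $A(t)f(y-bt)$ dominate $A_0(t)f(y-bt)$, which has mass $1-\epsilon$. This proves (ii). For $j\le m+1$,
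\[
\int t^jQ(t,y)\,dt=\Big(f(y)\int t^jA_0+e_j(y)\Big)+\big(\epsilon\mu_jf(y)-e_j(y)\big)=f(y)\,\E G^j,
\]
which is (iii). Finally, $0\le D(t,y)+1\le2e^{|t|}+2\epsilon\,\upsilon_R(t)/\varphi(t)$, which gives (iv).\qed

\end{document}
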